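\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{paralist}
\usepackage[margin=2.7cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\cone{\mathsf{cone}\,}
\newcommand\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Extremal monotone paths and shadows of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monotone upper bound problem, simplex method, projection of polytopes,
Gale duality, deformed products, bimatrix games}

\begin{document}

\begin{abstract}\noindent
We study how many vertices of a $d$-polytope with $n$ facets can lie on a
monotone path and how many can survive a projection to low dimension. We settle
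Klee's monotone upper bound problem on the exponential scale: the logarithm of
the maximal length of a monotone path on a simple polytope is asymptotic to the
logarithm of McMullen's upper bound as $d$ and $n-d$ tend to infinity. For $n=2d$
this gives paths with $(\sqrt{27}/2)^{d-o(d)}$ vertices, compared with $2^d$ for
the Klee--Minty cubes. Using the Gale dual obstruction of Sanyal (2009) and
R\"orig \& Sanyal (2012), we show that projections fall exponentially short of
monotone paths whenever $n/d$ tends to a limit strictly between $1$ and $2$. We
also prove an asymptotic converse to this obstruction. It identifies the growth
rate for projections to large fixed dimension with the growth rate of the maximal
number of equilibria of bimatrix games.
\end{abstract}

\maketitle

\section{Introduction}

An edge path on a polytope is \emph{monotone} if some linear function increases
strictly along it. The \emph{monotone upper bound problem}, which goes back to
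Klee~\cite{klee65}, asks for the largest number $M(d,n)$ of vertices of a monotone
path on a simple $d$-polytope with $n$ facets. This is the worst case of the
simplex method when any improving pivot may be taken. Let $U(d,n)$ be the number
of vertices of a dual cyclic $d$-polytope with $n$ facets, and let $S_e(d,n)$ be
the largest number of vertices of a linear image in $\R^e$ of a $d$-polytope with
at most $n$ facets. Then
\begin{equation}\label{eq:chain}
    S_2(d,n)\ \le\ M(d,n)\ \le\ U(d,n),
\end{equation}
see Amenta \& Ziegler~\cite{az99}. The second inequality is a consequence of
McMullen's Upper Bound Theorem~\cite{mcm70}. It is an equality for $n\le d+2$
\cite{gstvw03} and for $d\le4$ \cite{pfe05}, while Pfeifle \&
Ziegler~\cite{pz04} proved that $M(6,9)<U(6,9)$. For fixed $d$ all three functions
are of order $n^{\lfloor d/2\rfloor}$ \cite{km72,az99}. Much less is known when $d$
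grows with $n$. In the diagonal case $n=2d$ the cubes of Klee \& Minty~\cite{km72}
have monotone paths with $2^d$ vertices, and to our knowledge the base $2$ has not
been improved since. The upper bound grows like
$(\sqrt{27}/2)^d=(2.598\ldots)^d$.

The present paper is about this exponential gap (cf.~\cite{pz04,zie04b}). In other
words: Which of the inequalities in \eqref{eq:chain} are tight up to
subexponential factors when $n$ is proportional to $d$?

Our point of departure is the work of R\"orig \& Sanyal~\cite{rs12}, which
extends \cite{san07}. They fix a combinatorial product, let its realization vary,
and ask what a projection can retain. Their key observation is that, by Gale
duality, the \emph{complements} of the facet sets of surviving faces describe faces
of a second polytope. They combine this with non-embeddability theorems to show
that some face must be lost. We use it to count the surviving vertices, and we
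read it backwards to construct projections. The count shows that large powers of
a dual cyclic polytope lose almost all of their vertices in every realization and
every projection to fixed dimension. So a path through all these vertices
cannot come from a shadow. We obtain one by realizing the product as a face of a
slightly larger polytope. The results fall into three groups.

\begin{asparaenum}
\item[\it Monotone paths.] In Section~\ref{sec:paths} we treat the factors of a
    power $Q^r$ as the digits of a counter. Consecutive values of a digit need not
    be adjacent vertices of $Q$. While a digit changes, its value is therefore held
    by one further copy of $Q$, which is shared by all digits. The outcome is
    Theorem~\ref{thm:main}:

    \noindent
    \emph{As $\min\{d,n-d\}\to\infty$ we have $\log M(d,n)=(1-o(1))\log U(d,n)$. In
    particular, $M(d,2d)^{1/d}$ tends to $\sqrt{27}/2$.}

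    \noindent
    The construction uses deformed products \cite{az99} and the reversal of
    orientations from \cite{km72}. Its verification does not depend on the
    obstruction.

\item[\it Shadows.] That the first inequality in \eqref{eq:chain} can be strict is
    known from the product of two triangles, which has no $9$-gon among its
    projections (cf.~\cite{rs12}). Our paths and the Gale dual obstruction
    together give Theorem~\ref{thm:gap}:

    \noindent
    \emph{If $n/d\to\gamma\in(1,2)$ and $e=o(d)$, then $S_e(d,n)/M(d,n)$ is
    exponentially small in $d$.}

    \noindent
    Thus the second inequality in \eqref{eq:chain} is tight on the exponential
    scale and the first, in general, is not. We do not decide whether there is such
    a gap for $\gamma\ge2$.

\item[\it Projections to fixed dimension.] Pairs of polytopes with complementary
    vertices are familiar from game theory, where they encode Nash
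    equilibria~\cite{kei97,vs99}. With a matrix pattern borrowed from the
    projected deformed products of \cite{zie04,sz10} we turn any such pair into a
    sequence of projections. So the complementary polytope is asymptotically the
    only obstruction (Theorem~\ref{thm:rate}). The games of
    von~Stengel~\cite{vs99} then yield:

    \noindent
    \emph{For every $\eps>0$ there is an $e$ such that
    $S_e(d,2d)\ge(1+\sqrt2-\eps)^d$ for infinitely many $d$.}
\end{asparaenum}

\section{Paths, projections, and obstructions}
\label{sec:framework}

This section provides the two tools of the paper: a bound for the number of
vertices that survive a projection, and a method for removing degenerate vertices
from monotone paths. We first fix our notation and refer to \cite{zie95} for
background.

It will be convenient to regard the inequalities as part of a polytope. A
\emph{$(d,n)$-polytope} is a bounded $d$-dimensional set
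\[
    P=\{x\in\R^d : s_i(x)\ge0 \text{ for all } i\in[n]\}
\]
together with the affine functions $s_1,\dots,s_n$. Redundant inequalities are
allowed, but no $s_i$ is identically zero. For $x\in P$ let
$I_P(x)=\{i:s_i(x)=0\}$ be the set of \emph{tight} inequalities. A vertex $v$ is
\emph{nondegenerate} if $|I_P(v)|=d$, and $P$ is \emph{simple} if all its vertices
are nondegenerate. Equivalently, at most $d$ inequalities are tight at any point of
$P$. In that case the vertices are precisely the points with $d$ tight
inequalities. Two nondegenerate vertices are adjacent if and only if they share
exactly $d-1$ tight inequalities. An edge path is \emph{$f$-increasing} if the
values of the function $f$ at its vertices increase strictly.

\begin{lem}\label{lem:pad}
    Suppose that a simple $(d,n)$-polytope has a monotone path with $L\ge2$
    vertices. Then $M(d',n')\ge L$ whenever $d'\ge\max\{d,2\}$ and $n'-d'\ge n-d$.
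\end{lem}
\begin{proof}
    Introduce a new variable $u$ and replace $s_1(x)\ge0$ by $0\le u\le s_1(x)$.
    The result is a simple $(d+1,n+1)$-polytope which has the old one as its face
    $u=0$. Repeating this we reach dimension $d'$ with at most $n'$ facets. Cutting
    off the last vertex of the path adds one facet, keeps the polytope simple, and
    only shortens the last edge.
\end{proof}

For $x,y>0$ put $H(x,y)=(x+y)\log(x+y)-x\log x-y\log y$. This function is
symmetric, homogeneous of degree one, and increasing in both arguments. For
positive integers $k$ and $l$ Stirling's formula gives
(see \cite[Ch.~10, Lemma~7]{ms77})
\begin{equation}\label{eq:stirling}
    \frac{\exp H(k,l)}{\sqrt{8\min\{k,l\}}}\ \le\ \binom{k+l}{l}\ \le\ \exp H(k,l).
\end{equation}
By the Upper Bound Theorem~\cite{mcm70}, a $(d,n)$-polytope has at most
\[
    U(d,n)=\binom{\lfloor d/2\rfloor+n-d}{n-d}+\binom{\lceil d/2\rceil-1+n-d}{n-d}
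\]
vertices. The dual cyclic polytope is simple and attains the bound. In particular,
\begin{equation}\label{eq:ubt}
    \binom{k+l}{l}\ \le\ U(d,n)\ \le\ 2\binom{k+l}{l}
    \qquad\text{for } k=\lfloor d/2\rfloor,\ l=n-d.
\end{equation}

\subsection{Projections and complementary vertices}

The obstruction is best expressed in terms of the following quantity.

\begin{dfn}
    Let $P$ be a simple $(d,n)$-polytope and $P'$ a simple $(n-d,n)$-polytope. A set
    $\sigma\subset[n]$ is \emph{complementary} for $(P,P')$ if
    \[
        \sigma=I_P(v)\quad\text{and}\quad[n]\setminus\sigma=I_{P'}(v')
    \]
    for vertices $v\in P$ and $v'\in P'$. We write $N(d,n)$ for the largest number of
    complementary sets of such a pair.
\end{dfn}

Two cubes show that $N(d,2d)\ge2^d$. On the other hand $N(2,3)=2$, because the
partner of a triangle is a segment.

The next proposition is the Gale duality of \cite{san07} and \cite[Sect.~2.1]{rs12}
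in polar form. We include a proof because we cannot assume that all vertices
survive. For a matrix $A$ we denote by $A_\sigma$ the submatrix with rows in
$\sigma$.

\begin{prop}\label{prop:gale}
    Let $P=\{x:Ax\le\one\}$ be a $(d,n)$-polytope such that all square submatrices of
    $(A\,|\,\one)$ are invertible. Let $2\le e\le d$, let $\pi$ be the projection to
    the last $e$ coordinates, and let $G$ consist of the first $d-e$ columns of $A$.
    Then
    \[
        P^*=\{y\in\R^n : y\ge0,\ G^\top y=0,\ \one^\top y=1\}
    \]
    is a simple $(n-d+e-1,n)$-polytope in its affine hull. If $v$ is a vertex of $P$
    such that $\pi(v)$ is a vertex of $\pi(P)$, then
    $[n]\setminus I_P(v)=I_{P^*}(y)$ for some $y\in P^*$.
\end{prop}
\begin{proof}
    The assumption on $A$ makes $P$ simple. Since $P$ is bounded, the rows of $A$
    have a strictly positive linear dependence. So $P^*$ contains a strictly positive
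    point and has dimension $n-(d-e+1)$. Any $d-e$ rows of $G$ are independent. Hence
    every point of $P^*$ has at least $d-e+1$ nonzero coordinates, and $P^*$ is simple.

    Let $\sigma=I_P(v)$. For all $u$ in a nonempty open subset of $\R^e$ the functional
    $(0,u)$ attains its maximum over $P$ at $v$, that is,
    $(A_\sigma^\top)^{-1}(0,u)\ge0$. By Cramer's rule no entry of $A_\sigma^{-1}$
    vanishes. So for generic $u$ this vector is strictly positive. Extend it by zeros
    and normalize to obtain $y$.
\end{proof}

\begin{thm}\label{thm:obstruction}
    For $2\le e\le d<n$ we have
    \[
        S_e(d,n)\ \le\ \binom{n}{e-1}N(d,n)\ \le\ \binom{n}{e-1}U(n-d,n).
    \]
\end{thm}
\begin{proof}
    A sufficiently small perturbation of the inequalities and of the linear map
    changes the image only slightly in the Hausdorff metric, and so does not decrease
    its number of vertices. We may thus assume that $P$ and $\pi$ are as in
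    Proposition~\ref{prop:gale}. Above each vertex of $\pi(P)$ choose a vertex $v$ of
    $P$ and put $\sigma=I_P(v)$. The face of $P^*$ on which $[n]\setminus\sigma$ is
    tight is nonempty. Choose a vertex of it. Its tight set is
    $([n]\setminus\sigma)\cup E$ for some $E\subseteq\sigma$ with $|E|=e-1$.

    Now fix $E$. The face of $P^*$ on which $E$ is tight becomes a simple
    $(n-d,n)$-polytope $P'$ once the inequalities indexed by $E$ are replaced by
    $1\ge0$. Every $\sigma$ that led to $E$ is complementary for $(P,P')$. This proves
    the first inequality. The second is the Upper Bound Theorem for $P'$.
\end{proof}

\subsection{Resolving conical faces}

Degenerate vertices are useful for monotone paths. The apex of a pyramid, for
instance, connects every lower vertex of the base to every higher one. This is
lost if the apex is cut off parallel to the base, as the new facet is oriented in
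the same way as the base. We show that two more dimensions and six more
inequalities suffice to keep such connections.

\begin{lem}\label{lem:relay}
    Let $Y\subset\R^k$ be a simple polytope and let $\mathcal G$ be a finite set of
    affine functions on $\R^k$. There are an affine function $h$ and numbers
    $K,\kappa>0$, with $0<h<K$ on $Y$, such that
    \[
        Y^+=\{(y,\lambda,\psi) : y\in Y,\ |\psi|\le K\lambda,\ |\psi|\le h(y),\
        \lambda\le1\}
    \]
    is simple and has the following property. If $g\in\mathcal G$ and $u,u'$ are
    vertices of $Y$ with $g(u)<0<g(u')$, then $Y^+$ has an edge path from $(u,0,0)$ to
    $(u',0,0)$ that is increasing for
    \[
        \Phi_g(y,\lambda,\psi)=\frac{g(y)+\psi}{\kappa+\lambda}.
    \]
\end{lem}
\begin{proof}
    Choose $\beta>0$ with $|g|\le\beta$ on $Y$ for all $g\in\mathcal G$. Choose $h$
    with $h>\beta$ on $Y$ such that its values at distinct vertices differ by more than
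    $2\beta$, and let $K>\max_Yh$. Finally choose $\kappa$ so small that
    $|g(u)|>2K\kappa$ for all $g\in\mathcal G$ and all vertices $u$ with $g(u)\ne0$.

    The fiber of $Y^+$ over $y$ is a pentagon. With $h=h(y)$, its vertices
    $(\lambda,\psi)$ are, in cyclic order,
    \[
        p_0=(0,0),\quad p_1=(h/K,-h),\quad p_2=(1,-h),\quad p_3=(1,h),\quad
        p_4=(h/K,h).
    \]
    Exactly two of the five new inequalities are tight at $p_i$, and the pair does not
    depend on $y$. So $Y^+$ is simple and is combinatorially the product of $Y$ and a
    pentagon.

    Let $u_0$ be the vertex of $Y$ that minimizes $h$. There are an $h$-decreasing path
    from $u$ to $u_0$ and an $h$-increasing path from $u_0$ to $u'$. We insert them in
    \[
        (u,p_0),\ (u,p_1),\ (u,p_2),\dots,(u_0,p_2),\ (u_0,p_3),\dots,(u',p_3),\
        (u',p_4),\ (u',p_0).
    \]
    The first step increases $\Phi_g$ because
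    $\Phi_g(u,p_0)=g(u)/\kappa<-2K\le\Phi_g(u,p_1)$. In the second step the numerator
    $g-h$ is negative and unchanged, and the denominator grows. From $(u,p_2)$ to
    $(u',p_3)$ the denominator is constant. The numerator is $g-h$ while $h$ decreases
    in steps larger than $2\beta$, then jumps to $g+h$, and remains $g+h$ while $h$
    increases in steps larger than $2\beta$. So it increases throughout. In the next
    step the numerator is positive and unchanged, and the denominator shrinks.
    Finally, $\Phi_g(u',p_4)\le2K<g(u')/\kappa=\Phi_g(u',p_0)$.
\end{proof}

For an affine function $s$ on $\R^k$ let $\hat s$ be the linear function on
$\R\times\R^k$ with $\hat s(1,y)=s(y)$. If $Y\subset\R^k$ is a polytope with $k\ge1$
and inequalities $s_i\ge0$, then the inequalities $\hat s_i\ge0$ describe
$\cone Y=\{(\mu,\mu y):\mu\ge0,\ y\in Y\}$.

\begin{dfn}\label{dfn:conical}
    A nonempty proper face $F$ of a $(d,n)$-polytope $P$ is \emph{conical} if there are
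    a simple polytope $Y\subset\R^k$, $k\ge1$, and an affine map
    $\rho:\R^d\to\R\times\R^k$ with first coordinate $\mu$ such that
    \begin{enumerate}
        \item[i)] $F=P\cap\{\mu=0\}$, and the inequalities of $P$ are those expressing
            $\rho(x)\in\cone Y$ together with some others, which we call \emph{outer};
        \item[ii)] exactly $d-k-1$ outer inequalities are tight at each vertex in $F$;
        \item[iii)] all vertices of $P$ outside $F$ are nondegenerate.
    \end{enumerate}
    A path is \emph{transversal} to $F$ if its end vertices are not in $F$ and no two
    consecutive vertices are in $F$.
\end{dfn}

\begin{example}\label{ex:pyramid}
    The apex of the pyramid $\{(\mu,y)\in\cone Y:\mu\le1\}$ over a simple polytope $Y$
    is conical. Here $\rho$ is the identity and $\mu\le1$ is the only outer inequality.
\end{example}

\begin{prop}\label{prop:resolve}
    Let $F$ be a conical face of a $(d,n)$-polytope $P$. For $j$ in a finite set let
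    $f_j$ be an affine function and let $W_j$ be an $f_j$-increasing path transversal to
    $F$. Let $\mathcal O$ be a neighborhood of $F$. Then there is a simple
    $(d+2,n+6)$-polytope $P^+\subset P\times\R^2$, with coordinates $(x,\lambda,\psi)$,
    such that for every $j$ the following holds. If each vertex $x\notin F$ of $W_j$ is
    replaced by $(x,0,0)$, and each vertex in $F$ by a suitable nonempty sequence of
    points in $\mathcal O\times\R^2$, then the result is an $(f_j+\psi)$-increasing
    path on $P^+$.
\end{prop}
\begin{proof}
    Let $v$ be a vertex of $F$. The $k+1$ coordinates of $\rho$ and the $d-k-1$ outer
    functions that are tight at $v$ all vanish at $v$. Every inequality tight at $v$ is a
    linear combination of them. Since $v$ is a vertex, these $d$ functions form a system
    of affine coordinates. In these coordinates $P$ agrees near $v$ with
    $\cone Y\times\R_{\ge0}^{d-k-1}$. Let $w_v(y)$ be the vector for which $v+w_v(y)$ has
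    coordinates $((1,y),0)$. The edges at $v$ that leave $F$ have the directions $w_v(u)$,
    where $u$ runs through the vertices of $Y$.

    Apply Lemma~\ref{lem:relay} to $Y$ and the finitely many affine functions
    \[
        g_{j,v}(y)=f_j(v+w_v(y))-f_j(v).
    \]
    For a sufficiently small $\eta>0$ define $P^+$ by the inequalities of $P$ and
    \begin{equation}\label{eq:plus}
        |\psi|\le K\lambda,\qquad |\psi|\le\hat h(\rho(x)),\qquad \lambda\le\mu(x),
        \qquad \kappa\mu(x)+\lambda\ge\eta .
    \end{equation}
    In particular we require $\eta<\kappa\mu(x)$ for all vertices $x\notin F$ of $P$.

    We check that $P^+$ is simple. At a point $(x,\lambda,\psi)\in P^+$ we have
    $\lambda\ge0$ and $(\kappa+1)\mu(x)\ge\eta$. So $x\notin F$, the first five
    inequalities in \eqref{eq:plus} describe a pentagon, and at most two of them are
    tight. If $x$ is a vertex of $P$, then $d$ inequalities of $P$ are tight and the last
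    inequality in \eqref{eq:plus} is not. Otherwise the smallest face of $P$ containing
    $x$ has positive dimension and has a vertex outside $F$. This vertex is
    nondegenerate, so at most $d-1$ inequalities of $P$ are tight at $x$. In both cases
    at most $d+2$ inequalities are tight in total.

    For a vertex $x\notin F$ of $P$, the tight inequalities at $(x,0,0)$ are those in
    $I_P(x)$ and $\pm\psi\le K\lambda$. So $(x,0,0)$ is a vertex of $P^+$, and edges of
    $P$ that avoid $F$ lift to edges of $P^+$.

    It remains to consider three consecutive vertices $x,v,x'$ of $W_j$ with $v\in F$.
    The edges from $v$ to $x$ and to $x'$ have directions $w_v(u)$ and $w_v(u')$, and
    $g=g_{j,v}$ satisfies $g(u)<0<g(u')$. To a vertex $(y,\lambda,\psi)$ of $Y^+$ we
    assign the point
    \[
        \iota(y,\lambda,\psi)=(v,0,0)+\frac{\eta}{\kappa+\lambda}\,
        \bigl(w_v(y),\lambda,\psi\bigr).
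    \]
    For small $\eta$ it lies in $P^+\cap(\mathcal O\times\R^2)$. The tight inequalities
    at this point are the $d-k-1$ outer ones tight at $v$, the homogenizations of the
    $k+2$ inequalities of $Y^+$ tight at $(y,\lambda,\psi)$, and the last one in
    \eqref{eq:plus}. Hence $\iota$ maps vertices to vertices and preserves adjacency. The
    value of $f_j+\psi$ at $\iota(y,\lambda,\psi)$ is
    \[
        f_j(v)+\eta\,\Phi_g(y,\lambda,\psi).
    \]
    So Lemma~\ref{lem:relay} provides an increasing path from $\iota(u,0,0)$ to
    $\iota(u',0,0)$. The point $\iota(u,0,0)$ lies strictly between $(x,0,0)$ and
    $(v,0,0)$. It therefore has a larger value than $(x,0,0)$ and shares $d+1$ tight
    inequalities with it. In the same way, the step from $\iota(u',0,0)$ to $(x',0,0)$ is
    an increasing edge.
\end{proof}

\section{Monotone paths through products}
\label{sec:paths}

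Throughout this section $Q$ is a simple $(a,b)$-polytope with $a\ge1$ and with $T$
vertices. We construct a monotone path through all vertices of a power of $Q$. Fix a
linear function $c$, a numbering $q_1,\dots,q_T$ of the vertices, and $\delta>0$ such
that the \emph{levels} $t_k=c(q_k)+\delta$ satisfy
\[
    c(q_1)<t_1<c(q_2)<t_2<\dots<t_{T-1}<c(q_T).
\]
At first we allow the objective function to depend on a level that may be changed
from time to time. Afterwards the choice of the level is built into the polytope.

\subsection{Counters}

The following notion records when the level may be changed.

\begin{dfn}
    A \emph{counter} of length $L$ is a simple polytope $X$ with two affine functions $f$
    and $z$, where $z\ge0$ on $X$, and with vertices $v_1,\dots,v_L$ at which $z$
    vanishes, subject to the following condition. For every $i<L$ there are a level
    $t\in\{t_1,\dots,t_{T-1}\}$ and an $(f+tz)$-increasing path from $v_i$ to $v_{i+1}$
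    which has at least one inner vertex and satisfies $z>0$ at all inner vertices.
\end{dfn}

A point, viewed as a $(0,0)$-polytope with $f=z=0$, is a counter of length one. The next
lemma adds a leading digit.

\begin{lem}\label{lem:digit}
    If some $(d,n)$-polytope is a counter of length $L$, then some
    $(d+a+3,\,n+b+7)$-polytope is a counter of length $TL$.
\end{lem}
\begin{proof}
    Let $(X,f,z)$ be the given counter. The pyramid
    \[
        P=\{(\mu,x,q)\in\cone(X\times Q):\mu\le1\}
    \]
    is a $(d+a+1,\,n+b+1)$-polytope whose base we identify with $X\times Q$. For
    $\eps>0$ put
    \[
        f'=\eps\hat f(\mu,x)+c(q),\qquad z'=\eps\hat z(\mu,x)+1-\mu .
    \]
    Then $z'\ge0$ on $P$, and $z'$ vanishes at the $TL$ vertices
    \[
        (v_1,q_1),\dots,(v_L,q_1),\ (v_1,q_2),\dots,(v_L,q_2),\ \dots,\
        (v_1,q_T),\dots,(v_L,q_T).
    \]
    On the face $X\times\{q_k\}$ we have $z'=\eps z$ and $f'+tz'=\eps(f+tz)+c(q_k)$. So the
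    given paths connect $(v_i,q_k)$ to $(v_{i+1},q_k)$ in the required way. At the apex we
    have $z'=1$ and $f'+tz'=t$. Choose $\eps$ so small that
    \[
        \eps f(v_L)+c(q_k)\ <\ t_k\ <\ \eps f(v_1)+c(q_{k+1})\qquad\text{for all }k<T.
    \]
    Then the path from $(v_L,q_k)$ through the apex to $(v_1,q_{k+1})$ is
    $(f'+t_kz')$-increasing.

    The apex is conical by Example~\ref{ex:pyramid}, and all these paths are transversal to
    it. Apply Proposition~\ref{prop:resolve} to them with $\mathcal O=\{z'>0\}$. The
    polytope $P^+$ with the functions $f'+\psi$ and $z'$ is the desired counter.
\end{proof}

A single copy of $Q$, scaled by $z$, now supplies the levels for all digits. Where $z$
vanishes this copy shrinks to a point, and there its vertex can be exchanged.

\begin{lem}\label{lem:close}
    If some $(d,n)$-polytope is a counter of length $L\ge3$, then some simple
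    $(d+a+2,\,n+b+6)$-polytope has a monotone path with at least $L$ vertices.
\end{lem}
\begin{proof}
    Let $(X,f,z)$ be the counter. Consider the $(d+a,\,n+b)$-polytope and the function
    \[
        P=\{(x,q):x\in X,\ (z(x),q)\in\cone Q\},\qquad
        \varphi(x,q)=f(x)+c(q)+\delta z(x).
    \]
    Making the inequalities in $I_Q(q_k)$ tight gives the face
    $X_k=\{(x,z(x)q_k):x\in X\}$ of $P$. It is an affine copy of $X$ on which
    $\varphi=f+t_kz$. If the path from $v_i$ to $v_{i+1}$ uses the level $t_k$, we draw it
    in $X_k$. It then runs from $(v_i,0)$ to $(v_{i+1},0)$, whatever $k$ is. So these paths
    join up to one $\varphi$-increasing path on $P$. After deleting its two end vertices we
    are left with a path that has at least $2L-3\ge L$ vertices and is transversal to the
    face $F=P\cap\{z=0\}$. By Proposition~\ref{prop:resolve} it suffices to show that $F$
    is conical.

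    Let $m\ge1$ be the codimension of the face $Z=X\cap\{z=0\}$ in $X$. As $X$ is simple,
    exactly $m$ of its inequalities are tight on $Z$, say $s_1,\dots,s_m$, and they cut out
    the affine hull of $Z$. Hence $z$ is a linear combination of $s_1,\dots,s_m$. The
    coefficients are positive, because $z$ increases along each of the $m$ edges that leave
    $Z$ at a vertex. After rescaling the $s_i$ we have $z=s_1+\dots+s_m$. Put
    \[
        \rho(x,q)=\bigl(z(x),\,s_1(x),\dots,s_{m-1}(x),\,q\bigr),\qquad Y=\Delta\times Q,
    \]
    where $\Delta=\{y\in\R^{m-1}:y\ge0,\ 1-\sum_iy_i\ge0\}$. The inequalities expressing
    $\rho(x,q)\in\cone Y$ are $s_1,\dots,s_m\ge0$ and those expressing
    $(z(x),q)\in\cone Q$. This is condition~i) of Definition~\ref{dfn:conical}. The vertices
    of $F$ are the points $(v,0)$ with $v$ a vertex of $Z$. There the number of tight outer
    inequalities is $d-m=\dim P-\dim Y-1$, which is condition~ii). At a point with $z>0$, at
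    most $d$ inequalities of $X$ and at most $a$ inequalities of $\cone Q$ are tight. This
    gives condition~iii).
\end{proof}

\begin{thm}\label{thm:product}
    Suppose that there is a simple $(a,b)$-polytope with $T$ vertices, and let $r\ge1$. If
    $d\ge r(a+3)$ and $n-d\ge r(b-a+4)$, then
    \[
        M(d,n)\ \ge\ T^{\,r-1}.
    \]
\end{thm}
\begin{proof}
    We may assume $T^{r-1}\ge3$. Start from a point, apply Lemma~\ref{lem:digit} $r-1$ times,
    and then apply Lemma~\ref{lem:close}. This gives a simple
    $\bigl(r(a+3)-1,\ r(b+7)-1\bigr)$-polytope with a monotone path through at least
    $T^{r-1}$ vertices. Lemma~\ref{lem:pad} completes the proof.
\end{proof}

\subsection{Products of dual cyclic polytopes}

Theorem~\ref{thm:product} makes no assumption about monotone paths on $Q$. We are
therefore free to take a polytope with as many vertices as possible.

\begin{example}
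    For $a=16$ and $b=31$ we may take $T=U(16,31)=\binom{23}{8}+\binom{22}{7}=660858$. Hence
    $M(19r,38r)\ge660858^{\,r-1}$. The Klee--Minty cube with the same parameters has
    $2^{19r}=524288^{\,r}$ vertices.
\end{example}

If the size and the number of the factors both grow, then the extra dimensions and the
extra copy of $Q$ become negligible.

\begin{thm}\label{thm:main}
    There is an absolute constant $C$ such that for all $d$ and $n$ with
    $m=\min\{d,n-d\}\ge2$ we have
    \[
        U(d,n)^{\,1-C\sqrt{(\log m)/m}}\ \le\ M(d,n)\ \le\ U(d,n).
    \]
\end{thm}
\begin{proof}
    By enlarging $C$ we may assume that $m$ is large. Put $k=\lfloor d/2\rfloor$, $l=n-d$, and
    $s=\min\{k,l\}$, so that $m/3\le s\le m$. Let
    \[
        r=\bigl\lceil\sqrt{s/\log s}\,\bigr\rceil,\qquad
        k'=\lfloor k/r\rfloor-2,\qquad l'=\lfloor l/r\rfloor-4 .
    \]
    Then $k',l'\ge1$. Let $Q$ be the dual cyclic polytope of dimension $a=2k'$ with $b=a+l'$
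    facets. We have $r(a+3)\le d$ and $r(b-a+4)\le l$, so Theorem~\ref{thm:product} applies.

    Write $H=H(k,l)$. Since $k'\ge(1-5r/s)\,k/r$ and $l'\ge(1-5r/s)\,l/r$, monotonicity and
    homogeneity give $H(k',l')\ge(1-5r/s)H/r$. By \eqref{eq:stirling} and \eqref{eq:ubt},
    \[
        \log M(d,n)\ \ge\ (r-1)\Bigl(H(k',l')-\tfrac12\log(8s)\Bigr)
        \ \ge\ \Bigl(1-\frac1r-\frac{5r}{s}\Bigr)H-\frac r2\log(8s).
    \]
    Now $H\ge H(s,s)\ge s$. By the choice of $r$, the right-hand side is therefore at least
    $\bigl(1-O(\sqrt{(\log s)/s})\bigr)H$. On the other hand,
    $\log U(d,n)\le H+\log2\le(1+1/s)H$.
\end{proof}

Together with \eqref{eq:stirling} and \eqref{eq:ubt} this determines the growth rate for
every ratio of $n$ and $d$.

\begin{cor}\label{cor:rate}
    If $d\to\infty$ and $n/d\to\gamma\in(1,\infty)$, then
    $\frac1d\log M(d,n)\to H(\frac12,\gamma-1)$. In the diagonal case,
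    \[
        M(d,2d)=\Bigl(\frac{\sqrt{27}}{2}\Bigr)^{d-O(\sqrt{d\log d})}.
    \]
    \qed
\end{cor}

\section{Projections of products}
\label{sec:projections}

We now compare the paths of Section~\ref{sec:paths} with the bound of
Theorem~\ref{thm:obstruction}. Afterwards we examine how close that bound is to the truth.

\subsection{Shadows and monotone paths}

For $n<2d$ the complementary polytope has smaller dimension than the polytope that is
projected, and this costs an exponential factor.

\begin{thm}\label{thm:gap}
    For every $\gamma\in(1,2)$ there is an $\alpha>0$ with the following property. If
    $d\to\infty$, $n/d\to\gamma$, and $2\le e=o(d)$, then eventually
    \[
        S_e(d,n)\ \le\ \exp(-\alpha d)\,M(d,n).
    \]
\end{thm}
\begin{proof}
    Put $\tau=\gamma-1\in(0,1)$. We have $\binom{n}{e-1}=\exp(o(d))$. So
    Theorem~\ref{thm:obstruction}, \eqref{eq:stirling}, and \eqref{eq:ubt} give
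    $\limsup\frac1d\log S_e(d,n)\le H(\frac\tau2,1)$. In view of Corollary~\ref{cor:rate} it
    remains to show that $H(\frac\tau2,1)<H(\frac12,\tau)$.

    The two pairs of arguments have the same product. The ratio of the larger to the smaller
    argument is $2/\tau$ for the first pair and $\max\{2\tau,1/(2\tau)\}<2/\tau$ for the
    second. So it suffices to prove that $H(x,y)$ decreases strictly in $u=x/y\ge1$ when $xy$
    is fixed. Along such a hyperbola the derivative of $H$ with respect to $\log x$ is
    \[
        y\,\bigl(u\log(1+1/u)-\log(1+u)\bigr).
    \]
    The second factor vanishes at $u=1$, and its derivative is
    $\log(1+\frac1u)-\frac2{1+u}<\frac1u-\frac2{1+u}\le0$.
\end{proof}

For $\gamma=3/2$, for example, there are monotone paths with $2^{d-o(d)}$ vertices, while
projections have at most $1.87^d$ vertices for large $d$.

For the products of Section~\ref{sec:paths} the obstruction applies whatever the ratio of
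facets to dimension is. By Gale's evenness condition, the sets $[a+1]\setminus\{i\}$ with
$i$ odd belong to vertices of a dual cyclic polytope of even dimension $a$. These vertices
span a simplex face of dimension $a/2$. For $a\ge8$ the following quantitative companion to
the results of \cite{rs12} therefore covers these polytopes.

\begin{cor}\label{cor:power}
    Let $Q$ be a polytope with $T$ vertices that has a $4$-simplex as a face, and let $e\ge2$.
    For every realization of the combinatorial type of $Q^r$, every projection to $\R^e$ has
    at most $2(5r)^{e-1}(T-0.19)^r$ vertices.
\end{cor}
\begin{proof}
    In each factor choose either the simplex or one of the other $T-5$ vertices. The resulting
    faces partition the vertex set of $Q^r$. Exactly $\binom rj(T-5)^{r-j}$ of them are
    combinatorial products of $j$ simplices, and these have dimension $4j$ and $5j$ facets. Put
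    $\theta=\exp H(\frac12,4)=(9^9/8^8)^{1/2}<4.81$. The image of such a face has at most
    $2(5r)^{e-1}\theta^j$ vertices. This follows from Theorem~\ref{thm:obstruction} if
    $4j\ge e$, and from $5^j\le5^{e-1}$ otherwise. Summing over all faces gives
    $2(5r)^{e-1}(T-5+\theta)^r$.
\end{proof}

\subsection{Projections from complementary pairs}

Proposition~\ref{prop:gale} obtains the complementary polytope from a Gale transform that
sits in the columns of the inequality matrix. For the converse we write a Gale transform
into the matrix, in the blocks below the diagonal. This placement is modeled on
\cite{zie04,sz10}.

\begin{prop}\label{prop:converse}
    For $1\le a<b$ and $r\ge2$ we have $S_{a+1}(ra,rb)\ge N(a,b)^r$.
\end{prop}
\begin{proof}
    Let $P=\{x\in\R^a:Ax\le\one\}$ and $P'$ be a pair with a family $\mathcal F$ of $N(a,b)$
    complementary sets. The $b$ affine functions that define $P'$ map $\R^{b-a}$ bijectively
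    onto an affine space $\{y\in\R^b:G^\top y=g\}$, where $G$ is a $b\times a$ matrix and
    $g\in\R^a$. For $\sigma\in\mathcal F$ this space has exactly one point that vanishes
    outside $\sigma$, and that point is positive on $\sigma$. Hence $G_\sigma$ is invertible and
    \begin{equation}\label{eq:positive}
        (G_\sigma^\top)^{-1}g>0 .
    \end{equation}

    For $\eps>0$ let $R\subset(\R^a)^r$ be given by
    \[
        Ax_1\le\one,\qquad Ax_j-\eps Gx_{j-1}\le\one\quad(j=2,\dots,r).
    \]
    Since $P^r$ is simple, for small $\eps$ this is a simple polytope whose vertices have the
    same tight sets as those of $P^r$. Fix such an $\eps$. For
    $(\sigma_1,\dots,\sigma_r)\in\mathcal F^r$ we define vectors $y_j\in\R^b$ that vanish
    outside $\sigma_j$. Let $y_1$ be the indicator vector of $\sigma_1$, and let $y_{j+1}$ be
    determined by
    \[
        \eps\,G^\top y_{j+1}=A^\top y_j+\omega_jg .
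    \]
    At each step there are only finitely many possibilities for $y_j$. So by
    \eqref{eq:positive} we can choose $\omega_1,\dots,\omega_{r-1}$ one after another so large
    that, for all tuples at once, every $y_j$ is strictly positive on $\sigma_j$.

    Combine the left-hand sides of the inequalities of $R$ with the multipliers
    $y_1,\dots,y_r$. The result is the linear function
    \[
        y_r^\top Ax_r-\sum_{j<r}\omega_j\,g^\top x_j,
    \]
    and its only maximizer on $R$ is the vertex with tight sets $\sigma_1,\dots,\sigma_r$. This
    function factors through the map
    $\pi(x)=\bigl(x_r,\ \sum_{j<r}\omega_j\,g^\top x_j\bigr)\in\R^{a+1}$, which does not depend
    on the tuple. So $\pi$ sends these $N(a,b)^r$ vertices to distinct vertices of $\pi(R)$.
\end{proof}

For integers $1\le p<q$ put $\nu(p,q)=\sup_{s\ge1}N(sp,sq)^{1/s}$. The obstruction and the
construction meet in the following statement.

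\begin{thm}\label{thm:rate}
    For all integers $1\le p<q$ we have
    \[
        \lim_{e\to\infty}\ \limsup_{r\to\infty}\ S_e(rp,rq)^{1/r}\ =\ \nu(p,q).
    \]
\end{thm}
\begin{proof}
    The upper limit is nondecreasing in $e$. By Theorem~\ref{thm:obstruction} we have
    $S_e(rp,rq)\le(rq)^{e-1}\nu(p,q)^r$ for large $r$, so it is at most $\nu(p,q)$. By
    Proposition~\ref{prop:converse} with $a=sp$ and $b=sq$, it is at least $N(sp,sq)^{1/s}$ as
    soon as $e>sp$.
\end{proof}

All but one of the complementary sets of a pair $(P,P')$ correspond to the Nash equilibria of
a nondegenerate $d\times(n-d)$ bimatrix game, and every such game arises in this way
\cite{vs99}. Von~Stengel~\cite{vs99} proved that $N(6,12)\ge76$ and that
$N(d,2d)\ge(1+\sqrt2)^{d-o(d)}$. With the Upper Bound Theorem, applied to games by
Keiding~\cite{kei97}, this gives
\[
    1+\sqrt2\ \le\ \nu(1,2)\ \le\ \sqrt{27}/2 .
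\]
So cubes are exponentially far from extremal for projections to fixed dimension as well.

\begin{cor}
    For $r\ge2$ some $6r$-polytope with at most $12r$ facets has a projection to $\R^7$ with at
    least $76^r$ vertices. For every $\eps>0$ there is an $e$ such that
    $S_e(d,2d)\ge(1+\sqrt2-\eps)^d$ for infinitely many $d$. \qed
\end{cor}

By Theorem~\ref{thm:rate}, an extension of Theorem~\ref{thm:gap} to $\gamma=2$ would imply
$\nu(1,2)<\sqrt{27}/2$, which as far as we know is open. Our results also leave open the growth
rate of $S_2(d,2d)$ and the true size of the subexponential factor $U(d,2d)/M(d,2d)$.

\end{document}
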